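\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[The Gaussian 2-microlocal frontier without chaining]
{The 2-microlocal frontier of a Gaussian process, without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15, 60G17}

\begin{abstract}
A theorem of Herbin and L\'evy V\'ehel states that, at a given point, the
2-microlocal frontier of a continuous Gaussian process almost surely equals
the frontier computed from the $L^2$ norms of its increments. We give a short
self-contained proof, which needs no chaining, no dyadic grids, no
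Borel--Cantelli lemma and no continuity criterion. The lower bound comes from
replacing a pair of points by a single well-chosen pair nearby. The argument
covers non-centered processes and the whole frontier, and it yields the lower
bound at all points simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

Near a point $t_0$, the size of an increment $X_t-X_u$ may depend on two
lengths: the distance between $t$ and $u$, and the distance from this pair to
$t_0$. Consider for instance the Wiener integral
\begin{equation}\label{wiener}
Y_t=\int_0^t v^{\gamma}\,dB_v,\qquad \gamma>0.
\end{equation}
The $L^2$ norm of $Y_t-Y_u$ is of order $|t-u|^{1/2}\max(t,u)^{\gamma}$, a
behaviour at $0$ that no single H\"older exponent describes. The
\emph{2-microlocal frontier} records the possible trade-offs between the two
lengths. The main result of Herbin and L\'evy V\'ehel
\cite[Theorem 3.11]{HLV} says that, for a continuous Gaussian process, the
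frontier of the sample path at $t_0$ is almost surely the one read on the
$L^2$ norms.

Our aim is to prove this theorem with less machinery. The difficult half is
the lower bound, obtained in \cite{HLV} by chaining in each of a sequence of
shrinking balls. We use the following observation instead. By Tonelli's
theorem, the exponential of the normalized increment is almost surely a
locally integrable function of $(t,u)$. Hence, within distance $r$ of any pair
$(t,u)$, there is a pair whose normalized increment is $O(\log(1/r))$. This
cost is so low that we may take for $r$ a high power of $\|t-u\|$. If the path
is H\"older continuous of some order, however small, moving to the new pair
then causes a negligible error.

H\"older continuity of some order is a standing assumption in \cite{HLV}. It
does not conceal a chaining argument: the same observation, used once more,
derives it from the corresponding condition on the $L^2$ norms.

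Section \ref{secdet} gives the definitions and our one deterministic lemma.
Section \ref{secmain} discusses earlier work and establishes the lower bound,
the upper bound and the theorem. Section \ref{secex} treats (\ref{wiener}) and
two examples that show the limits of the statement. The passage from $L^2$ to
pathwise H\"older continuity is proved in Section \ref{secproof}.

\section{Background: frontiers in the deterministic setting}\label{secdet}

We use the maximum norm on $\R^N$, and $B(t_0,\rho)$ is the closed ball in
$\R^N_+$. Other norms, or open balls, give the same frontiers. Neighbourhoods
are relative to $\R^N_+$. A \emph{cube} is a set
$a+[0,\ell]^N\subset\R^N_+$ with $\ell>0$.

2-microlocal analysis originates in the work of Bony \cite{Bony}. We use the
time-domain frontier of \cite[Sections 3.1 and 3.4]{HLV}, written so as to
apply both to increments and to their $L^2$ norms.

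\begin{definition}
Let $g:\R^N_+\times\R^N_+\to[0,\infty)$ vanish on the diagonal. The
\emph{domain} $\cE(g,t_0)$ is the set of $(s',\sigma)\in(-\infty,0]\times\R$
such that, for some integer $k\geq1$,
\begin{equation}\label{dom}
g(t,u)\leq k\,\|t-u\|^{\sigma}\rho^{-s'}
\quad\text{for all } 0<\rho\leq 1/k \text{ and } t\neq u \text{ in } B(t_0,\rho).
\end{equation}
The \emph{frontier} of $g$ at $t_0$ is the function
\[
\sigma_{g,t_0}(s')=\sup\{\sigma:\ (s',\sigma)\in\cE(g,t_0)\},\qquad s'\leq0 .
\]
\end{definition}

We say that $g$ is \emph{H\"older near $t_0$} if $g(t,u)\leq L\|t-u\|^{\eta}$
in a neighbourhood of $t_0$, for some $L,\eta>0$. Fixing $\rho$ in
(\ref{dom}) shows that this holds as soon as $\sigma_{g,t_0}$ is positive
somewhere. We also note that
\begin{equation}\label{cone}
(s',\sigma)\in\cE(g,t_0),\quad q\leq0,\quad \tau\leq\sigma-|q-s'|
\quad\Longrightarrow\quad (q,\tau)\in\cE(g,t_0).
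\end{equation}
Indeed, $\|t-u\|\leq2\rho$ and $\rho\leq1$ give
$\|t-u\|^{\sigma-\tau}\rho^{q-s'}\leq2^{\sigma-\tau}$.

In all quotients below, $0/0=0$ and $c/0=\infty$ for $c>0$.

\begin{lemma}[A good pair nearby]\label{pair}
Let $f$ be a function on a cube $Q$ with $|f(x)-f(y)|\leq L\|x-y\|^{\eta}$,
where $\eta>0$. Let $w:Q^2\to[0,\infty)$ be a Borel function such that
\begin{equation}\label{energy}
\iint_{Q^2}\exp\left(\frac{|f(x)-f(y)|}{w(x,y)}\right)dx\,dy\leq K<\infty .
\end{equation}
If $t,u\in Q$ and $0<r\leq\|t-u\|$, there are $x,y\in Q$ with
$\|x-t\|\leq r$, $\|y-u\|\leq r$ and
\[
|f(t)-f(u)|\leq w(x,y)\log(Kr^{-2N})+2Lr^{\eta}.
\]
\end{lemma}

\begin{proof}
Choose cubes $U,V\subset Q$ of side $r$ with $t\in U$ and $u\in V$. As
$U\times V$ has measure $r^{2N}$, the integrand is at most $Kr^{-2N}$ at some
$(x,y)\in U\times V$. There, $|f(x)-f(y)|\leq w(x,y)\log(Kr^{-2N})$. Both
$|f(t)-f(x)|$ and $|f(u)-f(y)|$ are at most $Lr^{\eta}$.
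\end{proof}

\section{2-microlocal analysis of Gaussian processes}\label{secmain}

\subsection{The random and the deterministic frontier}

Let $X=\{X_t;\ t\in\R^N_+\}$ be a Gaussian process with continuous paths, not
necessarily centered. With $\|Z\|_2=(E[Z^2])^{1/2}$, set
\[
\Delta(t,u)=|X_t-X_u|,\qquad d(t,u)=\|X_t-X_u\|_2 .
\]
In the terminology of \cite{HLV}, $\sigma_{\Delta,t_0}$ is the 2-microlocal
frontier of $X$ at $t_0$, and $\sigma_{d,t_0}$ is its deterministic
2-microlocal frontier. Theorem 3.11 of \cite{HLV} asserts that these two
functions are almost surely equal. It is stated under the standing assumption
that $\sigma_{\Delta,t_0}$ meets the region
$\{-1<s'<0,\ 0<\sigma<1+s'\}$, which makes $\Delta$ H\"older near $t_0$.

The lower bound in \cite{HLV} goes through a Kolmogorov-type criterion for
general processes, which we neither use nor reprove. That route involves grids
indexed by both radius and mesh, the Borel--Cantelli lemma, a chaining
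induction, and moments of order tending to infinity. A second, longer chaining
gives a bound uniform in $t_0$. One could instead invoke Kolmogorov's
criterion, the Garsia--Rodemich--Rumsey inequality \cite{GRR} or Dudley's
modulus of continuity \cite{Dudley}, but this moves the chaining into the
quoted result. Later work treats the H\"older exponents of Gaussian processes
\cite{Ayache,ASVY,EJV} and the frontier of martingales \cite{BH}.

Each of our ingredients has a precedent. Integrals like (\ref{energy}) are
those of Garsia, Rodemich and Rumsey \cite{GRR,Garsia}. They select an
infinite sequence of good points or cubes, whereas we select one pair. Using a
small uniform H\"older exponent to discard very fine scales, at a logarithmic
cost, is the idea behind Jaffard's wavelet criterion for pointwise regularity
\cite{Jaffard}. It is applied to Gaussian wavelet series in
\cite[Proposition 3.4]{EJV}. Our upper bound follows \cite[Lemma 1]{ASVY},
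extended to non-centered variables. Finally, the smoothing and absorption in
Section \ref{secproof} are a standard device for a priori estimates in partial
differential equations.

\subsection{Lower bound for the frontier}

An increment $X_x-X_y$ has the law of $m+vG$, where $G$ is standard normal and
$m^2+v^2=d(x,y)^2$. Hence
\[
E\big[e^{\Delta(x,y)/d(x,y)}\big]\leq E\big[e^{1+|G|}\big]<\infty .
\]
Since $X$ is continuous, $\Delta$ is jointly measurable and $d$ is Borel.
Tonelli's theorem, applied to the cubes $[0,n]^N$, shows that
\[
\Omega^*=\Big\{\iint_{Q^2}e^{\Delta(x,y)/d(x,y)}\,dx\,dy<\infty
\ \text{ for every cube }Q\Big\}
\]
has probability one. The lower bound requires no other probabilistic input.

\begin{proposition}\label{lower}
On $\Omega^*$, we have $\sigma_{\Delta,t_0}\geq\sigma_{d,t_0}$ for every $t_0$
near which $\Delta$ is H\"older.
\end{proposition}

\begin{proof}
Fix a path in $\Omega^*$, and a cube $Q$, neighbourhood of $t_0$, on which it
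is $\eta$-H\"older. Let $(s',\sigma)\in\cE(d,t_0)$, and choose $M\geq2$ with
$M\eta\geq\sigma-s'$. Below, $\rho\leq1/8$ is small enough, and the constants
$C$ do not depend on $\rho$, $t$, $u$.

Let $t\neq u$ be in $B(t_0,\rho)$, and put $h=\|t-u\|\leq2\rho$. Apply Lemma
\ref{pair} to the path, with $w=d$ and $r=h^M\leq h/4$. The resulting points
$x,y$ lie in $B(t_0,2\rho)$, and $h/2\leq\|x-y\|\leq2h$. Thus
\[
d(x,y)\leq Ch^{\sigma}\rho^{-s'}
\qquad\text{and}\qquad
r^{\eta}\leq h^{\sigma-s'}\leq h^{\sigma}(2\rho)^{-s'},
\]
and the lemma gives
\[
|X_t-X_u|\leq C\,h^{\sigma}\rho^{-s'}\log(1/h).
\]
Therefore $(s',\sigma-\varepsilon)\in\cE(\Delta,t_0)$ for every
$\varepsilon>0$.
\end{proof}

The H\"older condition can also be checked on $d$.

\begin{proposition}\label{holder}
On $\Omega^*$, $\Delta$ is H\"older near every point near which $d$ is
H\"older.
\end{proposition}

This is not needed under the standing assumption of \cite{HLV}, so we defer
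its short proof to Section \ref{secproof}.

\subsection{Upper bound for the frontier}

\begin{lemma}\label{small}
For every Gaussian variable $Z$ and every $a>0$,
\[
\|Z\|_2\;P\{|Z|\leq a\}\leq2a .
\]
\end{lemma}

\begin{proof}
The claim is clear if $\|Z\|_2\leq2a$ or if $Z$ is constant. Otherwise, let
$m$, $v^2$ and $p$ be the mean, variance and density of $Z$. With
$y=(z-m)/v$,
\[
p(z)^2\,\|Z-z\|_2^2=\frac{(1+y^2)e^{-y^2}}{2\pi}\leq\frac14 .
\]
For $|z|\leq a$ we have $\|Z-z\|_2\geq\|Z\|_2/2$, so $p(z)\leq1/\|Z\|_2$.
Integrate over $[-a,a]$.
\end{proof}

\begin{proposition}\label{upper}
For each $t_0$, almost surely, $\sigma_{\Delta,t_0}(s')\leq\sigma_{d,t_0}(s')$
for all $s'\leq0$.
\end{proposition}

\begin{proof}
For rational $(s',\sigma)$ and $k\geq1$, let $A$ be the event that $\Delta$
satisfies (\ref{dom}). It is measurable by continuity of the paths. If
$P(A)>0$, Lemma \ref{small} gives
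\[
d(t,u)\leq\frac{2k}{P(A)}\,\|t-u\|^{\sigma}\rho^{-s'}
\]
for the same $\rho,t,u$, so that $(s',\sigma)\in\cE(d,t_0)$. Discard those of
these countably many events that have probability zero. Then every rational
point of $\cE(\Delta,t_0)$ belongs to $\cE(d,t_0)$.

Now let $(s',\sigma)$ be any point of $\cE(\Delta,t_0)$, and $\varepsilon>0$.
Choose rationals $q\in(s'-\varepsilon,s')$ and
$\tau\in(\sigma-2\varepsilon,\sigma-\varepsilon)$. By (\ref{cone}), $(q,\tau)$
is in $\cE(\Delta,t_0)$, hence in $\cE(d,t_0)$. By (\ref{cone}) again,
$(s',\sigma-3\varepsilon)\in\cE(d,t_0)$.
\end{proof}

\subsection{The almost sure frontier}

\subsubsection{Result at a fixed point}

The following statement contains \cite[Theorem 3.11]{HLV}.

\begin{theorem}\label{main}
Let $X=\{X_t;\ t\in\R^N_+\}$ be a continuous Gaussian process and let
$t_0\in\R^N_+$.
\begin{enumerate}
\item[(i)] Suppose that $\Delta$ is almost surely H\"older near $t_0$, or that
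$d$ is H\"older near $t_0$. Then, almost surely,
\[
\sigma_{\Delta,t_0}(s')=\sigma_{d,t_0}(s')\qquad\text{for all } s'\leq0 .
\]
\item[(ii)] With no H\"older assumption, the positive parts of the two
frontiers are almost surely equal.
\end{enumerate}
\end{theorem}

\begin{proof}
Under the first hypothesis of (i), combine Propositions \ref{lower} and
\ref{upper}. The second hypothesis implies the first by Proposition
\ref{holder}. For (ii), only the case where $d$ is not H\"older near $t_0$
remains. Then $\sigma_{d,t_0}\leq0$, so both positive parts vanish almost
surely, by Proposition \ref{upper}.
\end{proof}

\subsubsection{Result at all points}

As $\Omega^*$ does not depend on $t_0$, uniform statements need no new
estimate.

\begin{corollary}\label{unif}
Almost surely, for all $t_0\in\R^N_+$:
\begin{enumerate}
\item[(i)] if $d$ is H\"older near $t_0$, then
$\sigma_{\Delta,t_0}\geq\sigma_{d,t_0}$;
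\item[(ii)] the local H\"older exponent $\sigma_{\Delta,t_0}(0)$ is equal to
$\sigma_{d,t_0}(0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Propositions \ref{lower} and \ref{holder} give (i). Since
$\sigma_{\Delta,t_0}(0)\geq0$, they also give
$\sigma_{\Delta,t_0}(0)\geq\sigma_{d,t_0}(0)$. For the converse, consider the
countably many events
\[
\{\Delta(t,u)\leq k\|t-u\|^{\tau}\text{ for all }t\neq u\text{ in }Q\},
\]
where $k\geq1$ is an integer, $\tau$ is rational and $Q$ is a cube with
rational vertices. Discard the null ones. For each of the others, Lemma
\ref{small} shows that $d$ obeys the same bound with another constant. Every
$t_0$ has arbitrarily small neighbourhoods of this form $Q$, and (ii) follows.
\end{proof}

Unlike \cite[Proposition 3.7]{HLV}, part (i) does not ask for constants that
are uniform in $t_0$. Part (ii) is \cite[Corollary 3.15]{HLV} without its
continuity and positivity assumptions. For centered, nowhere differentiable
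processes on the line, it is \cite[Theorem 1.1]{Ayache}.

\section{Application to three Gaussian processes}\label{secex}

The proof of Theorem \ref{main} does not depend on this section. Here $N=1$,
and $Z_1,Z_2,\dots$ are independent standard normal variables. We use the fact
that $(s',\sigma)\in\cE(g,t_0)$ forces $g(t,t_0)=O(|t-t_0|^{\sigma-s'})$, as
one sees by taking $\rho=|t-t_0|$ in (\ref{dom}).

\subsection{A Wiener integral}

For the process (\ref{wiener}), $d(t,u)$ is comparable to
$|t-u|^{1/2}\max(t,u)^{\gamma}$. Hence $\cE(d,0)$ is given by the conditions
$\sigma\leq\frac12$ and $\sigma-s'\leq\frac12+\gamma$. By Theorem \ref{main},
the frontier of $Y$ at $0$ is almost surely
$s'\mapsto\min(\frac12,\frac12+\gamma+s')$.

\subsection{A process with no H\"older regularity}

Theorem \ref{main}(i) is false without a H\"older assumption. For $n\geq3$,
let $b_n=1/\log\log n$, and let $\varphi_n$ be the tent function of height $1$
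supported on $[b_{n+1},b_n]$. Set
\[
X_t=\sum_{n\geq3}\Big(\frac{b_n}{\log n}\Big)^{1/2}Z_n\,\varphi_n(t).
\]
Almost surely $\limsup|Z_n|/\sqrt{\log n}=\sqrt2$. So $X$ is continuous,
$X_0=0$, and $|X_t|\geq\sqrt t$ at the peaks of infinitely many tents. This
gives $\sigma_{\Delta,0}(s')\leq\frac12+s'$. On the other hand,
$\log n=e^{1/b_n}$ and $b_{n+1}\sim b_n$, so that $d(t,0)=O(t^j)$ for every
$j$. Thus $\sigma_{d,0}\geq0$, and the two frontiers differ for all
$s'<-\frac12$.

\subsection{A modulated Weierstrass function}

The null set in Theorem \ref{main} depends on $t_0$ in general, as is known
for the pointwise exponent \cite{Ayache,EJV}. The following example uses the
same mechanism as \cite{Ayache}: a random factor that vanishes. The positive
function $W(t)=3+\sum_{j\geq1}2^{-j/2}\sin(2^jt)$ is $\frac12$-H\"older. By a
theorem of Hardy \cite{Hardy}, there is no $t_0$ at which
$W(t)-W(t_0)=o(|t-t_0|^{1/2})$. Set
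\[
X_t=W(t)\,(Z_1\cos t+Z_2\sin t).
\]
Then $|W(t)-W(u)|\leq d(t,u)\leq C|t-u|^{1/2}$, so
$\sigma_{d,t_0}(s')=\frac12+s'$ at every $t_0$. Let $T>0$ be a zero of
$Z_1\cos t+Z_2\sin t$. For $\rho\leq1$ and $t,u\in B(T,\rho)$,
\[
\Delta(t,u)\leq C\big(|t-u|^{1/2}\rho+|t-u|\big)
\leq C'|t-u|^{1/2}\rho^{1/2}.
\]
Hence $\sigma_{\Delta,T}(s')\geq\frac12>\sigma_{d,T}(s')$ for
$-\frac12\leq s'<0$. In particular, the upper bound at all points stated in
\cite[Proposition 3.9 and Theorem 3.10]{HLV} does not hold in that generality
for $s'<0$. Theorem 3.11 of \cite{HLV} does not rely on it.

\section{Proof of Proposition \ref{holder}}\label{secproof}

Fix a path in $\Omega^*$ and a point $t_0$ near which $d$ is H\"older. Choose
a cube $Q$, neighbourhood of $t_0$, and constants $c,\delta_0>0$ and
$\eta\in(0,1)$ such that
\[
d(x,y)\leq w(x,y):=c\,\|x-y\|^{2\eta}
\qquad\text{for } x,y\in Q'=Q+[0,\delta_0]^N .
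\]
Then $K=\iint_{Q'\times Q'}e^{\Delta/w}$ is finite. For
$0<\delta\leq\delta_0$, consider the moving average
\[
f_\delta(x)=\delta^{-N}\int_{[0,\delta]^N}X_{x+z}\,dz,\qquad x\in Q .
\]
It is Lipschitz, because $X$ is bounded on $Q'$. Its best $\eta$-H\"older
constant $L_\delta$ on $Q$ is therefore finite. As $w$ is translation
invariant, Jensen's inequality gives
\[
\exp\left(\frac{|f_\delta(x)-f_\delta(y)|}{w(x,y)}\right)
\leq\delta^{-N}\int_{[0,\delta]^N}
\exp\left(\frac{\Delta(x+z,y+z)}{w(x+z,y+z)}\right)dz ,
\]
so $f_\delta$ satisfies (\ref{energy}) with this same $K$.

Let $t\neq u$ be in $Q$ and $h=\|t-u\|$. Apply Lemma \ref{pair} to $f_\delta$
with $r=4^{-1/\eta}h$. Since $\|x-y\|\leq3h$, we get
\[
\frac{|f_\delta(t)-f_\delta(u)|}{h^{\eta}}
\leq 9^{\eta}c\,h^{\eta}\log\big(4^{2N/\eta}Kh^{-2N}\big)+\frac{L_\delta}{2}.
\]
The first term on the right is bounded by a constant $C$ independent of $t$,
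$u$ and $\delta$. Thus $L_\delta\leq C+L_\delta/2$, that is,
$L_\delta\leq2C$. By continuity, $f_\delta\to X$ on $Q$ as $\delta\to0$.
Hence $|X_t-X_u|\leq2C\|t-u\|^{\eta}$ on $Q$. \qed

\end{document}
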